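\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}{Claim}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\EP}{(\s L_1\times\dots\times\s L_n)^{\s e}}
\newcommand{\EC}{[\s L_1,\dots,\s L_n]^{\s e}}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Decidability and Axiomatisability of Expanding Products in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letting domains expand can make a two-dimensional product of transitive modal logics decidable, and Chopoghloo et al.\ have recently shown that the expanding product of $\s{GL}$ with itself is even axiomatised by its expanding commutator. We determine what happens when the construction is iterated. For $n\geq 3$ and components among $\s K$, $\s T$, $\s{K4}$, $\s{S4}$, $\s{S5}$, $\s{GL}$, $\s{Grz}$, $\s{K4.3}$, $\s{S4.3}$, $\s{GL.3}$ and $\s{Grz.3}$, the $n$-dimensional expanding product is decidable if and only if every component except possibly the last is $\s K$ or $\s T$. For components among $\s K$, $\s T$, $\s{K4}$, $\s{S4}$, $\s{GL}$ and $\s{Grz}$, we also determine which products are recursively enumerable, and we show that none can be axiomatised with finitely many variables. The commutators fail as well: $[\s{K4},\s{K4},\s{K4}]^{\s e}$ is undecidable, and $[\s{GL},\s{GL},\s{GL}]^{\s e}$ is both undecidable and Kripke incomplete.
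\end{abstract}

\section{Introduction}

A logic with several modalities is often meant to describe a structure with several dimensions, such as time, space and the objects that inhabit them. The most direct model of such a structure is a product of Kripke frames~\cite{mdml}, and the computational price of this choice is well known. In two dimensions, products of transitive logics such as $\s{K4}$, $\s{S4}$ and $\s{GL}$ are undecidable~\cite{GKWZ05}. From three dimensions on, transitivity is not even needed. Every logic between $\s K^n$ and $\s{S5}^n$ is undecidable and not finitely axiomatisable~\cite{HHK}, and any axiomatisation of $\s K^n$, $\s{K4}^n$ or $\s{GL}^n$ uses infinitely many variables~\cite{Kurucz}.

Kurucz and Zakharyaschev~\cite{KZ} proposed to lower this price by allowing the second frame to grow as one moves along the first. In two dimensions the idea has been very successful. Gabelaia et al.~\cite{GKWZ06} proved that many expanding products of transitive logics, among them $(\s{GL}\times\s{GL})^{\s e}$, are decidable. Chopoghloo et al.~\cite{CFJS} showed that $(\s{GL}\times\s{GL})^{\s e}$ and $(\s{K4}\times\s{GL})^{\s e}$ coincide with their \emph{expanding commutators}, which add just two interaction axioms to the components. Related methods have since been applied to intuitionistic modal logics~\cite{FD}.

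The construction can be iterated, with each dimension expanding along all the earlier ones. This gives a logic $\EP$ for every $n$. Its natural reading for $n=3$ is that places appear as time passes, while objects appear as one moves through either time or space. The negative results on products do not apply here, because these logics do not in general contain $\s K^n$. We are not aware of earlier results on their decidability or axiomatisability for $n\geq3$. The basic question is therefore: \emph{in which cases do expanding domains tame products of more than two logics?}

In this paper we answer this question for the eleven logics listed in the abstract, in every dimension $n\geq 3$ (Theorem~\ref{thmMain}). The product $\EP$ is decidable exactly when none of $\s L_1,\dots,\s L_{n-1}$ is transitive. If one of them is Noetherian, it is not even recursively enumerable. The order of the components thus matters a great deal:
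\begin{center}
\begin{tabular}{ll}
$(\s K\times\s K\times\s{K4})^{\s e}$, $(\s K\times\s K\times\s{GL})^{\s e}$ & decidable,\\
$(\s K\times\s{K4}\times\s K)^{\s e}$, $(\s{K4}\times\s K\times\s K)^{\s e}$ & $\Sigma^0_1$-complete,\\
$(\s K\times\s{GL}\times\s K)^{\s e}$, $(\s{GL}\times\s K\times\s K)^{\s e}$ & not recursively enumerable,\\
$(\s{GL}\times\s{GL}\times\s{GL})^{\s e}$ & $\Pi^0_1$-complete.
\end{tabular}
\end{center}
In particular, there are decidable expanding products in every dimension. However, no product of three or more of $\s K,\s T,\s{K4},\s{S4},\s{GL},\s{Grz}$ can be axiomatised with finitely many variables, not even a decidable one. Nor does it help to replace the product by its commutator: three components among $\s{K4},\s{S4},\s{GL},\s{Grz}$ make the commutator undecidable, and $[\s{GL},\s{GL},\s{GL}]^{\s e}$ is not complete for any class of Kripke frames (Theorem~\ref{thmComm}). The completeness theorems of~\cite{CFJS} are thus specific to two dimensions.

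To prove undecidability, we use one transitive dimension as time and let two others store a growing pointer structure. Combining persistent relations with marks on single elements is an idea of Kontchakov et al.~\cite{KKZ}. The frames of a commutator need not preserve this structure, so for commutators we use a second reduction, in which two error-prone comparisons add up to an exact one. Hampson et al.~\cite{HKK} combine faulty computations in a similar spirit, and deducing Kripke incompleteness from complexity follows~\cite{GKWZ05}. For the bound on variables we follow the strategy of Kurucz~\cite{Kurucz}, with frames based on the pigeonhole principle.

The decidable logics may require infinite models. We select witnesses in the style of Fine~\cite{Fine} and index them by tuples of natural numbers, in such a way that any infinite set of indices still gives a model. Ramsey's theorem~\cite{Ramsey} then yields a model interpretable in $(\N,<)$. The closest relatives of this argument are the decidability proofs for stratified many-sorted logic~\cite{ARS} and for its ordered extensions~\cite{ES}, although we do not use their results.

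\subsection*{Layout}
Sections~\ref{secSem} and~\ref{secComm} define expanding products and commutators in $n$ dimensions. The negative results come first: undecidability in Section~\ref{secUndec}, the bound on variables in Section~\ref{secVars}, and the results on commutators in Section~\ref{secKripke}. Section~\ref{secWit} develops tools for selecting witnesses and obtains the upper bounds for the undecidable logics. Section~\ref{secExtract} proves decidability and assembles the classification. Section~\ref{secConc} lists the questions that remain.

\section{Syntax and semantics}\label{secSem}

Formulas are built from propositional variables using $\neg$, $\wedge$ and $\Diamond_1,\dots,\Diamond_n$. We put $\Box_i=\neg\Diamond_i\neg$ and $\boxdot_i\varphi=\varphi\wedge\Box_i\varphi$. If $s$ is a tuple, $s|k$ is its initial segment of length $k$, and $s[i/a]$ is the result of replacing its $i$-th entry by $a$.

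A \emph{frame} is a non-empty set with a binary relation $R$, and a \emph{subframe} is its restriction to a non-empty subset. A frame is \emph{Noetherian} if it has no infinite sequence $a_0Ra_1Ra_2\dots$ with $a_r\neq a_{r+1}$ for all $r$. We identify each of the following \emph{standard} logics with its class of frames.
\begin{itemize}
\item $\s K$ has all frames and $\s T$ the reflexive ones.
\item $\s{K4}$ has the transitive frames, $\s{S4}$ the preorders and $\s{S5}$ the equivalence relations.
\item $\s{GL}$ has the Noetherian strict partial orders and $\s{Grz}$ the Noetherian partial orders.
\item For $\s L\in\{\s{K4},\s{S4},\s{GL},\s{Grz}\}$, the logic $\s{L.3}$ has those $\s L$-frames in which any two distinct successors of a point are comparable.
\end{itemize}
All eleven classes are closed under subframes. A logic is \emph{reflexive}, \emph{transitive} or \emph{Noetherian} if all its frames are. We call $\s K,\s T,\s{K4},\s{S4},\s{GL},\s{Grz}$ the \emph{branching} logics. A \emph{fork} consists of a root that sees a set of leaves. Every fork is a frame for every branching logic, provided that we add all loops when the logic is reflexive.

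\subsection{Expanding domain semantics}

\begin{defn}\label{defFrame}
An \emph{expanding frame} over $\s L_1,\dots,\s L_n$ consists of a set of tuples of length at most $n$, called \emph{prefixes}, and an $\s L_{k+1}$-frame $F^s=(D^s,R^s)$ for each prefix $s$ of length $k<n$, subject to the following conditions.
\begin{enumerate}[label=(\roman*)]
\item The empty tuple is a prefix. The prefixes of length $k+1$ are the tuples $(s,a)$, where $s$ is a prefix of length $k$ and $a\in D^s$.
\item If $s$ is a prefix of length $k<n$, $i\leq k$ and $s_i\,R^{s|i-1}\,a$, then $s[i/a]$ is a prefix and $F^s$ is a subframe of $F^{s[i/a]}$.
\end{enumerate}
For a prefix $s$ of length at least $i$, we write $s\prec_i s[i/a]$ if $s_i\,R^{s|i-1}\,a$. The prefixes of length $n$ are called \emph{points}.
\end{defn}

By (ii), the $\prec_i$-successors of a point are points. An \emph{expanding model} adds a valuation on the points, and $\Diamond_i$ is interpreted by $\prec_i$. A \emph{witness} for $\Diamond_i\psi$ at $x$ is a $\prec_i$-successor of $x$ that satisfies $\psi$. The \emph{expanding product} $\EP$ is the set of formulas valid in all expanding frames over $\s L_1,\dots,\s L_n$. For $n=2$ this is the definition of~\cite{GKWZ06,CFJS}. The frames in which $F^s$ depends only on the length of $s$ are the \emph{product frames}, and their logic is the usual product $\s L_1\times\dots\times\s L_n$.

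\begin{lem}\label{lemSquare}
Let $x$ be a point of an expanding frame and let $i\neq j$.
\begin{enumerate}
\item If $x\prec_i x[i/a]$ and $x\prec_j x[j/b]$, then $x'=x[i/a][j/b]$ is a point, $x[i/a]\prec_j x'$ and $x[j/b]\prec_i x'$.
\item If $i<j$ and $x\prec_j x[j/b]\prec_i x[j/b][i/a]$, then $x\prec_i x[i/a]$.
\end{enumerate}
\end{lem}
\begin{proof}
The first item is symmetric in $i$ and $j$, so assume $i<j$. The points $x$ and $x[j/b]$ have the same first $i$ coordinates. This gives the second item, as well as $x[j/b]\prec_i x'$. The relation $x[i/a]\prec_j x'$ follows from (ii) applied to $x|j-1$.
\end{proof}

A non-empty set $X$ of points is \emph{closed} if $x'\in X$ whenever $x\in X$, $x\prec_i x'$, and $x'|i$ is an initial segment of a member of $X$.

\begin{lem}\label{lemClosed}
The restriction of an expanding model over standard logics to a closed set $X$ is an expanding model over the same logics. Suppose that $\Sigma$ is closed under subformulas, and that each $\Diamond_i\psi\in\Sigma$ true at a point of $X$ has a witness in $X$. Then the restriction preserves the truth values of all formulas in $\Sigma$.
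\end{lem}
\begin{proof}
Take as prefixes the initial segments of members of $X$, with the induced subframes. Closure of $X$ gives (ii). The second assertion follows by induction on formulas.
\end{proof}

\subsection{Forward-confluent semantics}

Extending the terminology of~\cite{CFJS}, we call $(W,\prec_1,\dots,\prec_n)$ \emph{forward-confluent} if the following hold for all $i<j$:
\begin{itemize}
\item[(LC)] if $u\prec_j u'\prec_i v'$, then $u\prec_i v\prec_j v'$ for some $v$;
\item[(CR)] if $u\prec_j u'$ and $u\prec_i v$, then $u'\prec_i v'$ and $v\prec_j v'$ for some $v'$.
\end{itemize}
By Lemma~\ref{lemSquare}, the points of an expanding frame form a forward-confluent frame.

\section{Expanding commutators}\label{secComm}

\begin{defn}
The \emph{expanding commutator} $\EC$ is the least normal logic that contains each $\s L_i$, written with $\Diamond_i$, and for all $i<j$ the axioms
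\[
\Diamond_j\Diamond_ip\to\Diamond_i\Diamond_jp,\qquad \Diamond_j\Box_ip\to\Box_i\Diamond_jp.
\]
\end{defn}

These are Sahlqvist formulas, and they correspond to (LC) and (CR). The Kripke frames for $\EC$ are therefore the forward-confluent frames in which each $(W,\prec_i)$ is an $\s L_i$-frame. In an expanding frame, the points ordered by $\prec_i$ form a disjoint union of generated subframes of frames $F^s$, so $\EC\subseteq\EP$. Commutators of standard logics are finitely axiomatised. If every $\s L_i$ is $\s K$ or $\s{K4}$, the commutator is Kripke complete by Sahlqvist's theorem~\cite{BRV}.

\section{Undecidable logics}\label{secUndec}

A \emph{machine} $M$ is a deterministic two-counter machine with initial state $q_0$ and halting states $\s{acc}$ and $\s{rej}$. Every other state carries one instruction, either ``increment counter $i$ and go to $q'$'', or ``if counter $i$ is zero go to $q'$, otherwise decrement it and go to $q''$''. The machine starts with both counters at zero. We write $(q_s,m_{1,s},m_{2,s})$ for its configuration after $s$ steps, and note that $m_{i,s}\leq s$. By Minsky's theorem~\cite{Minsky}, the set of machines that accept and the set of machines that reject are $\Sigma^0_1$-complete and recursively inseparable.

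In this section $n\geq3$, and $t<n$ is an index such that $\s L_t$ is transitive. Put $z=n$ and let $y$ be any third index. Dimension $t$ serves as time. Step $s$ of the computation creates a \emph{node} in dimension $z$, which stands for the number $s$. It also creates a \emph{record} in dimension $y$, which is linked to this node, to the previous node, and to the nodes standing for the two counter values.

We use a variable $\s{zero}$, variables $\s{own},\s{prev},\s{val}_1,\s{val}_2$ called \emph{links}, and variables $q^+,q^-$ (for each state $q$) and $k_i^+,k_i^-$ (for $i=1,2$) called \emph{marks}. The signs $+$ and $-$ refer to the current and the previous configuration. Let $\s{cur}=\bigvee_qq^+$ and $\s{last}=\bigvee_qq^-$, and abbreviate
\begin{align*}
\s{Pass}(m,l,l',m')&=\Box_y\big(\Diamond_z(m\wedge l)\to\Box_z(l'\to m')\big),\\
\s{Keep}_i&=\Box_z(k_i^-\to k_i^+),\\
\s{Go}(q)&=\Diamond_z(q^+\wedge\neg\s{zero}).
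\end{align*}
Let $\alpha_M$ be the conjunction of the following formulas.
\begin{enumerate}[label=(A\arabic*)]
\item $\Box_z((m\to\Box_ym)\wedge(\Diamond_ym\to m))$ for each mark $m$.
\item $\Box_y\Box_z(l\to\Box_tl)$ for each link $l$, and $\Box_z(\gamma\to\Box_t\gamma)$ for $\gamma\in\{\s{zero},\neg\s{zero}\}$.
\item $\Box_z(q^+\to\neg q^-\wedge\Diamond_tq^-)$ for each non-halting $q$, and $\Box_z\neg\s{rej}^+$.
\item $\Diamond_z\s{cur}\to\Diamond_y\Box_z\big((\s{cur}\to\s{own})\wedge(\s{last}\to\s{prev})\wedge\bigwedge_i(k_i^+\to\s{val}_i)\big)$.
\item $\s{Pass}(\s{last},\s{own},\s{val}_i,k_i^-)$ for $i=1,2$.
\item For each $q$ that increments counter $i$,
\[\Diamond_zq^-\to\s{Go}(q')\wedge\s{Pass}(k_i^-,\s{prev},\s{own},k_i^+)\wedge\s{Keep}_{3-i}.\]
\item For each $q$ that tests counter $i$,
\begin{align*}
\Diamond_zq^-\wedge\Diamond_z(k_i^-\wedge\s{zero})&\to\s{Go}(q')\wedge\s{Keep}_1\wedge\s{Keep}_2,\\
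\Diamond_zq^-\wedge\Diamond_z(k_i^-\wedge\neg\s{zero})&\to\s{Go}(q'')\wedge\s{Pass}(k_i^-,\s{own},\s{prev},k_i^+)\wedge\s{Keep}_{3-i}.
\end{align*}
\end{enumerate}
Finally, let $\varphi_M=\Diamond_z(q_0^+\wedge\s{zero}\wedge k_1^+\wedge k_2^+)\wedge\boxdot_t\alpha_M$.

\begin{lem}\label{lemSound}
Suppose that $\varphi_M$ is satisfied in an expanding model whose frames in dimension $t$ are transitive. Then $M$ does not reject. If these frames are also Noetherian, then $M$ accepts.
\end{lem}
\begin{proof}
Fix a point satisfying $\varphi_M$. Write $\pt{a,b,c}$ for the result of replacing its coordinates $t,y,z$ by $a,b,c$, and let the point itself be $\pt{a_0,b_*,c_*}$. For each step $s$ of the run we find $a_s,b_s,c_s$ such that, with $o_s=\pt{a_s,b_*,c_*}$, the following hold for all $r\leq s$.
\begin{enumerate}[label=(I\arabic*)]
\item $o_s\prec_y\pt{a_s,b_r,c_*}$ and $o_s\prec_z\pt{a_s,b_*,c_r}$. If $r<s$, then $o_r\prec_to_{r+1}$ and $a_r\neq a_{r+1}$.
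\item $\pt{a_s,b_*,c_s}\Vdash q_s^+$. Moreover, $\pt{a_s,b_*,c_r}\Vdash\s{zero}$ iff $r=0$.
\item $\pt{a_s,b_r,c_r}\Vdash\s{own}$, and $\pt{a_s,b_r,c_{r-1}}\Vdash\s{prev}$ if $r>0$. Moreover, $\pt{a_s,b_s,c_{m_{i,s}}}\Vdash\s{val}_i$ for $i=1,2$.
\end{enumerate}
Given (I1), transitivity yields $o_s\Vdash\alpha_M$. By Lemma~\ref{lemSquare}, each $\pt{a_s,b_r,c_{r'}}$ with $r,r'\leq s$ is a point, and it is a successor of both $\pt{a_s,b_r,c_*}$ and $\pt{a_s,b_*,c_{r'}}$. By (A1), it satisfies the same marks as $\pt{a_s,b_*,c_{r'}}$. We may therefore speak of the marks of the node $c_{r'}$ at time $a_s$.

For $s=0$, the first conjunct of $\varphi_M$ gives $c_0$, and (A4) gives $b_0$.

Now assume (I1)--(I3) for $s$, with $q_s$ non-halting. By (A3), there is $a_{s+1}\neq a_s$ with
\[\pt{a_s,b_*,c_s}\prec_t\pt{a_{s+1},b_*,c_s}\Vdash q_s^-.\]
Since $t<z$, Lemma~\ref{lemSquare}(2) gives $o_s\prec_to_{s+1}$. By Lemma~\ref{lemSquare}(1), all the old $b_r$ and $c_r$ remain accessible from $o_{s+1}$, and $\pt{a_s,b,c}\prec_t\pt{a_{s+1},b,c}$ for all $b\in\{b_*,b_0,\dots,b_s\}$ and $c\in\{c_*,c_0,\dots,c_s\}$. By (A2), the links in (I3) and the values of $\s{zero}$ in (I2) carry over to time $a_{s+1}$.

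We now work at time $a_{s+1}$. The node $c_s$ satisfies $\s{last}$, so (A5), applied to the record $b_s$, puts $k_i^-$ on $c_{m_{i,s}}$. Hence the antecedent of the clause in (A6) or (A7) that describes the actual step of $M$ is true. Its conjunct $\s{Go}(q_{s+1})$ gives a node $c_{s+1}$ satisfying $q_{s+1}^+\wedge\neg\s{zero}$. Then (A4) gives a record $b_{s+1}$ with $\s{own}$ at $c_{s+1}$, $\s{prev}$ at $c_s$, and $\s{val}_i$ at each of $c_0,\dots,c_{s+1}$ that is marked $k_i^+$.

It remains to see that $c_{m_{i,s+1}}$ is marked $k_i^+$. Let $m=m_{i,s}$. If counter $i$ is unchanged, use $\s{Keep}_i$. If it is incremented, apply the $\s{Pass}$ formula to the record $b_{m+1}$, which exists because $m\leq s$. If it is decremented, apply the $\s{Pass}$ formula to $b_m$. This completes the induction.

By (I2) and (A3), no $q_s$ is $\s{rej}$. If $M$ runs forever, then $a_0,a_1,\dots$ shows that the frame $F^{o_0|t-1}$ is not Noetherian.
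\end{proof}

\begin{lem}\label{lemCompl}
Let $\s L_1,\dots,\s L_n$ be standard. If $M$ accepts, or if $M$ runs forever and $\s L_t$ is not Noetherian, then $\varphi_M$ is satisfied in a product frame over $\s L_1,\dots,\s L_n$.
\end{lem}
\begin{proof}
Every standard logic has a frame containing a point with infinitely many successors: take $(\omega+1,>)$, its reflexive closure, or an infinite cluster. In dimensions $y$ and $z$, choose such points $b_*$ and $c_*$, with distinct successors $b_0,b_1,\dots$ and $c_0,c_1,\dots$. In dimension $t$, take an $\s L_t$-frame with a chain $a_0Ra_1R\dots$ of distinct points, one for each configuration of the run. The other frames are arbitrary.

Let links depend only on coordinates $y$ and $z$. For each step $s$, make $\s{own}$ true at $(b_s,c_s)$, $\s{val}_i$ at $(b_s,c_{m_{i,s}})$ and, if $s>0$, $\s{prev}$ at $(b_s,c_{s-1})$. Let marks depend only on coordinates $t$ and $z$. At time $a_s$, put $q_s^+$ on $c_s$ and $k_i^+$ on $c_{m_{i,s}}$. If $s>0$, also put $q_{s-1}^-$ on $c_{s-1}$ and $k_i^-$ on $c_{m_{i,s-1}}$. Let $\s{zero}$ hold when coordinate $z$ is $c_0$. Nothing else is true.

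We check $\alpha_M$ at every $\pt{a,b_*,c_*}$. Formulas (A1) and (A2) are immediate, and the others are vacuous unless $a=a_s$ for some $s$. In that case the witnesses for (A3) and (A4) are $a_{s+1}$ and $b_s$. The antecedent in (A5) holds only at $b_{s-1}$. In (A6) and (A7), only the clause for the step from $s-1$ to $s$ has a true antecedent, and $c_s$ witnesses its $\s{Go}$ formula. With $m=m_{i,s-1}$, the antecedent of its $\s{Pass}$ formula holds only at $b_{m+1}$ for an increment, and only at $b_m$ for a decrement. In each case, the marks required by the $\s{Pass}$ and $\s{Keep}$ formulas are the ones we placed. Hence $\pt{a_0,b_*,c_*}\Vdash\varphi_M$.
\end{proof}

\begin{thm}\label{thmUndec}
Let $n\geq3$, let $\s L_1,\dots,\s L_n$ be standard, and let $\s L_t$ be transitive for some $t<n$. Then every logic between $\EP$ and $\s L_1\times\dots\times\s L_n$ is undecidable. The logic $\EP$ is $\Pi^0_1$-hard if $\s L_t$ is Noetherian, and $\Sigma^0_1$-hard otherwise.
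\end{thm}
\begin{proof}
By Lemmas~\ref{lemSound} and~\ref{lemCompl}, such a logic contains $\neg\varphi_M$ if $M$ rejects and omits it if $M$ accepts. If $\s L_t$ is Noetherian, then $\neg\varphi_M\in\EP$ iff $M$ does not accept. Otherwise, $\neg\varphi_M\in\EP$ iff $M$ rejects.
\end{proof}

\section{Non-finitely axiomatisable logics}\label{secVars}

In this section $n\geq 3$ and all the $\s L_i$ are branching. We construct finite Kripke frames $\mathcal F_m$ that refute $\EP$, although this cannot be detected with few variables.

Let $m\geq2$, and take a set $P$ of $m+1$ \emph{pigeons} and a set of $m$ \emph{holes}. An \emph{assignment} is a partial injection from pigeons to holes. The frame $\mathcal F_m$ has two layers.
\begin{itemize}
\item Layer $0$ consists of the triples $(0,y,z)$ with $y,z\subseteq P$, $|y|\in\{0,2\}$ and $|z|\leq1$.
\item Layer $1$ consists of the triples $(1,\alpha,\beta)$, where $\alpha,\beta$ are assignments, $|\alpha|\in\{0,2\}$ and $|\beta|\leq1$.
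\end{itemize}
The \emph{proper steps} are as follows, where $\varepsilon\in\{0,1\}$:
\begin{align*}
(0,\operatorname{dom}\alpha,\operatorname{dom}\beta)&\to_1(1,\alpha,\beta)&&\text{if $\alpha\cup\beta$ is an assignment,}\\
(\varepsilon,\varnothing,v)&\to_2(\varepsilon,u,v)&&\text{if $u\neq\varnothing$,}\\
(\varepsilon,u,\varnothing)&\to_3(\varepsilon,u,v)&&\text{if $v\neq\varnothing$.}
\end{align*}
For $i>3$, the relation $\to_i$ is empty. Let $\prec_i$ be the reflexive closure of $\to_i$ if $\s L_i$ is reflexive, and $\to_i$ itself otherwise.

\begin{lem}\label{lemPigeon}
Some formula of $\EP$ is refuted in $\mathcal F_m$.
\end{lem}
\begin{proof}
Take a variable $p_w$ for each $w\in\mathcal F_m$. Let $\delta$ say that exactly one $p_w$ holds and that, for all $w,w'$ and $i\leq3$, $p_w$ implies $\Diamond_ip_{w'}$ if $w\prec_iw'$, and implies $\neg\Diamond_ip_{w'}$ otherwise. The formula $\theta=p_{(0,\varnothing,\varnothing)}\wedge\boxdot_1\boxdot_2\boxdot_3\delta$ is satisfiable in $\mathcal F_m$. Suppose that it also holds at a point $x$ of an expanding model. We suppress the coordinates after the third. At points satisfying $\delta$, let $\iota$ give the unique $w$ such that $p_w$ holds. Then $\iota$ preserves $\prec_1$, $\prec_2$ and $\prec_3$.

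For each pigeon $j$ and each pair $e$ of pigeons, choose successors of $x$ with
\begin{gather*}
\iota(a,x_2,x_3)=(1,\varnothing,\varnothing),\qquad \iota(x_1,b_e,x_3)=(0,e,\varnothing),\\
\iota(x_1,x_2,c_j)=(0,\varnothing,\{j\}).
\end{gather*}
By Lemma~\ref{lemSquare}, these successors span a cube of points, all of which satisfy $\delta$. Each point on a face is a successor of two of the chosen points. This forces
\begin{gather*}
\iota(x_1,b_e,c_j)=(0,e,\{j\}),\qquad\iota(a,b_e,x_3)=(1,\alpha_e,\varnothing),\\
\iota(a,x_2,c_j)=(1,\varnothing,\beta_j),
\end{gather*}
for some assignments $\alpha_e$ and $\beta_j$ with domains $e$ and $\{j\}$. It follows that $\iota(a,b_e,c_j)=(1,\alpha_e,\beta_j)$, and that this is a $\prec_1$-successor of $(0,e,\{j\})$. So $\alpha_e\cup\beta_j$ is an assignment. For $e=\{j,j'\}$ we obtain $\beta_j(j)=\alpha_e(j)\neq\alpha_e(j')=\beta_{j'}(j')$. Thus $j\mapsto\beta_j(j)$ injects the pigeons into the holes, which is impossible. Hence $\neg\theta\in\EP$.
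\end{proof}

\begin{lem}\label{lemFewVars}
For every $k$ there is $m$ such that $\mathcal F_m$ validates every formula of $\EP$ in the variables $p_1,\dots,p_k$.
\end{lem}
\begin{proof}
Fix a valuation of these variables on $\mathcal F_m$. Define the \emph{type} of a point recursively: it consists of the variables true there and, for each $i$, the set of types of its $\to_i$-successors. No path has more than three proper steps, so the number of types is at most some $N$ that depends only on $k$. Points of the same type satisfy the same formulas in $p_1,\dots,p_k$. Given a point $w$, we find a point of an expanding model that satisfies the same formulas.

We first select a small part of layer $0$.
\begin{itemize}
\item Choose a set $Z\ni\varnothing$ such that every type of a $\to_3$-successor of $(0,\varnothing,\varnothing)$ is that of some successor $(0,\varnothing,z)$ with $z\in Z$.
\item Choose $Y\ni\varnothing$ that likewise represents all types of $\to_2$-successors of $(0,\varnothing,z)$, for all $z\in Z$.
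\item For non-empty $y\in Y$, choose $Z_y\supseteq Z$ that represents all types of $\to_3$-successors of $(0,y,\varnothing)$. Put $Z_\varnothing=Z$.
\end{itemize}
If $w$ lies in layer $0$, we also include its coordinates when choosing $Z$ and $Y$. We can arrange that $|Z|\leq N+2$, $|Y|\leq N|Z|+2$ and $|Z_y|\leq|Z|+N$. Let $X=\{(0,y,z):y\in Y,\ z\in Z_y\}$, and let $J$ be the set of pigeons occurring in $X$. The size of $J$ is bounded in terms of $k$ alone, and we take $m$ above this bound. Then every assignment with domain included in $J$ extends to one with domain $J$.

Now we build an expanding frame out of forks, with loops in the reflexive dimensions and one-point frames in dimensions beyond the third. The first frame has root $0$, and its leaves are the assignments $h$ with domain $J$. Over $0$ we put $X$, that is, the fork $Y$ with the forks $Z_y$ above it. Layer $1$ is a product of two forks, and over each $h$ we put a copy of it. In this copy, we rename $h{\restriction}y$ as $y$ for each $y\in Y$, and $h{\restriction}z$ as $z$ for each $z\in\bigcup_yZ_y$. The renaming ensures condition (ii).

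Let $\rho$ map this frame to $\mathcal F_m$ by fixing $X$ and undoing the renaming in each copy. Thus $\rho(h,y,z)=(1,h{\restriction}y,h{\restriction}z)$ whenever $(0,y,z)\in X$. The map $\rho$ preserves every $\prec_i$. Conversely, every type of a $\prec_i$-successor of $\rho(x)$ is the type of $\rho(x')$ for some $\prec_i$-successor $x'$ of $x$. This is clear if $x$ lies in a copy of layer $1$. For $x\in X$, it follows from the choice of $X$ when $i=2,3$, and from the extension property of assignments when $i=1$. Pull the valuation back along $\rho$. By induction, $x$ and $\rho(x)$ satisfy the same formulas in $p_1,\dots,p_k$, and $w$ is in the range of $\rho$.
\end{proof}

\begin{thm}\label{thmVars}
If $n\geq3$ and $\s L_1,\dots,\s L_n$ are branching, then every axiomatisation of $\EP$ as a normal logic uses infinitely many variables. In particular, $\EC\neq\EP$.
\end{thm}
\begin{proof}
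By Lemma~\ref{lemFewVars}, an axiomatisation in $k$ variables would be valid in some $\mathcal F_m$. The whole logic would then be valid in $\mathcal F_m$, contrary to Lemma~\ref{lemPigeon}.
\end{proof}

\section{Kripke incomplete commutators}\label{secKripke}

The commutator is weaker than the product, so one might hope that it is better behaved. The reduction of Section~\ref{secUndec} does not apply to it, since (LC) and (CR) allow us to move a path forward in time, but not a whole grid. We therefore write the computation along a single path. Suppose that three of the components belong to $\{\s{K4},\s{S4},\s{GL},\s{Grz}\}$. To simplify notation we number their modalities $1,2,3$, keeping their order. The other modalities will not occur.

Let $C=(q,m_1,m_2)$ be a configuration of $M$, and let $(q',m_1',m_2')$ be the next one, or $C$ itself if $q$ is halting. The word $\s{seg}(C)$ has positions $0,\dots,1+\max\{m_1,m_2,m_1',m_2'\}$, and its symbols are sets of markers. Position $0$ carries $q$. For $e=1,2$, position $m_e+1$ carries $A_e$ and position $m_e'+1$ carries $B_e$. There are no other markers. A position that carries a state is a \emph{separator}.

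Let $K_M$ consist of the words $\s{seg}(C_0)\dots\s{seg}(C_r)$ such that $C_0$ is the initial configuration, $C_r$ has state $\s{acc}$, and for $l<r$ the configuration $C_l$ is non-halting and its successor has the same \emph{state} as $C_{l+1}$. Nothing is required of the counters of $C_{l+1}$. Within a segment, $A_e$ and $B_e$ are at most one position apart, and zero tests can be read off position $1$. Hence $K_M$ is regular. We can compute a finite automaton for it in which every transition lies on an accepting path.

We call the transitions of this automaton \emph{letters} and use them as propositional variables. A letter is \emph{initial} if it leaves an initial state and \emph{final} if it enters an accepting one. A letter $\mu$ \emph{follows} $\lambda$ if it starts where $\lambda$ ends. For a marker $X$, we also write $X$ for the disjunction of the letters whose symbol contains $X$, and $\overline X$ for the disjunction of the other letters. The formulas $\#$ and $\overline\#$ are defined in the same way for separators, and $\s{run}$ is the disjunction of the letters carrying a non-halting state. With two further variables, put
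\[
\pt S\varphi=\Diamond_2(\s{mid}\wedge\Diamond_3(\s{pos}\wedge\varphi)),\qquad[S]\varphi=\neg\pt S\neg\varphi,
\]
and let $S$ be the relation that interprets $\pt S$.

To force the counters of consecutive segments to match, we hold \emph{races}. A race is a pair $\kappa=(X,Y)$ of the form $(B_e,A_e)$ or $(A_e,B_e)$. A \emph{pointer} moves towards $X$ by one position at a time, a \emph{wave} spreads towards $Y$ at least as fast, and the wave is forbidden to arrive first. Each race has its own variables $\s{ptr},\s{wave},\s{launch},\s{seek},\s{hit}$, and the variable $\s{even}$ is shared. Let $(\s{first},\s{second})$ be $(\s{ptr},\s{wave})$ if $X=B_e$, and $(\s{wave},\s{ptr})$ if $X=A_e$. Consider the following formulas, for every race.
\begin{enumerate}[label=(B\arabic*)]
\item $\lambda\to\bigvee\{\pt S\mu:\mu\text{ follows }\lambda\}$ for each non-final letter $\lambda$.
\item $\s{run}\to\Diamond_1\s{launch}$.
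\item $g\to\Box_1g$, where $g$ is a letter, $\s{mid}$ or $\s{pos}$.
\item $(g\to[S]g)\wedge(\pt Sg\to g)$ for $g\in\{\s{even},\s{hit}\}$.
\item $\s{launch}\to\s{first}\wedge[S]\s{seek}$, \ $\s{seek}\wedge\overline\#\to[S]\s{seek}$, \ and \ $\s{seek}\wedge\#\to\s{second}$.
\item For $\gamma\in\{\s{even},\neg\s{even}\}$,
\begin{align*}
\s{ptr}\wedge\overline X\wedge\gamma&\to[S]\Diamond_1(\s{ptr}\wedge\neg\gamma),\\
\s{wave}\wedge\gamma&\to[S]\Box_1(\neg\gamma\to\s{wave}).
\end{align*}
\item $\s{wave}\wedge Y\to\s{hit}$ \ and \ $\s{ptr}\wedge\overline X\to\neg\s{hit}$.
\end{enumerate}
Let $\psi_M$ be the conjunction of three parts: the disjunction of the initial letters, (B1)--(B2) prefixed by $\boxdot_2\boxdot_3$, and (B3)--(B7) prefixed by $\boxdot_1\boxdot_2\boxdot_3$.

\begin{lem}\label{lemRace}
Suppose that $\psi_M$ holds at a point $u_0$ of a forward-confluent model in which $\prec_1,\prec_2,\prec_3$ are transitive. Then $M$ does not reject. If $\prec_2$ is conversely well-founded, then $M$ accepts.
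\end{lem}
\begin{proof}
By (LC) and transitivity, any path can be rearranged so that it uses each relation at most once, in increasing order. So (B1) and (B2) hold at all points reachable from $u_0$ by $\prec_2$ and $\prec_3$, and (B3)--(B7) hold at all points reachable by the three relations.

By (B1), there are a path $u_0\,S\,u_1\,S\dots$ and a run $\lambda_0,\lambda_1,\dots$ of the automaton with $u_r\Vdash\lambda_r$, which either is infinite or ends in a final letter. Let $\mathbf w$ be the word that it reads. Every finite prefix of $\mathbf w$ is a prefix of a word in $K_M$, and $\mathbf w\in K_M$ if $\mathbf w$ is finite.

A \emph{copy} is a finite $S$-path $v_0,\dots,v_N$ of reachable points with $v_r\Vdash\lambda_r$ for all $r$. Copies can be \emph{lifted}: if $v_r\prec_1v'$, there is a copy $v_0',\dots,v_N'$ with $v_r'=v'$ and $v_l\prec_1v_l'$ for all $l$. Indeed, use (CR) to the right of $r$, (LC) to the left of $r$, and (B3). By (B4), the variables $\s{even}$ and $\s{hit}$ are constant along any copy.

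For a position $\pi$ of $\mathbf w$, let $d_X(\pi)$ be the least $r\geq0$ such that position $\pi+r$ carries $X$, or $\infty$ if there is none.

\begin{claim}\label{clRace}
If $\pi<\pi'$ are consecutive separators of $\mathbf w$, then $d_{B_e}(\pi)=d_{A_e}(\pi')$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clRace}]
Consider a race $(X,Y)$ for counter $e$. Let $(P,W)$ be $(\pi,\pi')$ if $X=B_e$, and $(\pi',\pi)$ otherwise. It suffices to show that $d_X(P)\leq d_Y(W)$ for both races. Suppose instead that $r=d_Y(W)<d_X(P)$. Position $P+r$ exists, since if $\mathbf w$ is finite, then $X$ occurs in the segment starting at $P$. We work with copies long enough to contain positions $P+r$ and $W+r$.

The state at $\pi$ is non-halting, so by (B2) and lifting there is a copy with $\s{launch}$ at $\pi$. By (B5), it has $\s{ptr}$ at $P$ and $\s{wave}$ at $W$. Suppose that $l<r$ and that some copy has $\s{ptr}$ at $P+l$ and $\s{wave}$ at $W+l$. Let $\gamma\in\{\s{even},\neg\s{even}\}$ be true along it. Since $\overline X$ holds at $P+l$, (B6) gives the point at $P+l+1$ a $\prec_1$-successor satisfying $\s{ptr}\wedge\neg\gamma$. Lift the copy through this successor. The new copy satisfies $\neg\gamma$ throughout, so by (B6) it has $\s{wave}$ at $W+l+1$.

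By induction, some copy has $\s{ptr}\wedge\overline X$ at $P+r$ and $\s{wave}\wedge Y$ at $W+r$. By (B7), $\s{hit}$ is not constant along it, a contradiction.
\end{proof}

Let $C_0,C_1,\dots$ be the actual run of $M$. We show by induction that $\mathbf w$ begins with $\s{seg}(C_0)\dots\s{seg}(C_s)$ for every step $s$. This is clear for $s=0$. Assume it for $s$, with $C_s$ non-halting. A segment is determined by its state and the positions of $A_1$ and $A_2$. Hence, by the definition of $K_M$, the next position of $\mathbf w$ is a separator carrying the state of $C_{s+1}$. By Claim~\ref{clRace}, the next occurrences of $A_1$ and $A_2$ are at the distances given by $C_{s+1}$, so the next segment is $\s{seg}(C_{s+1})$.

Since $\s{rej}$ occurs in no word of $K_M$, the machine does not reject. If it runs forever, then $\mathbf w$ is infinite, and there are points $w_r$ with $u_r\prec_2w_r\prec_3u_{r+1}$ for all $r$. Put $x_0=w_0$. Given $x_r\prec_3u_{r+1}\prec_2w_{r+1}$, (LC) yields $x_{r+1}$ with $x_r\prec_2x_{r+1}\prec_3w_{r+1}$, and then $x_{r+1}\prec_3u_{r+2}$. This produces an infinite $\prec_2$-chain.
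\end{proof}

\begin{lem}\label{lemRaceModel}
If $M$ accepts, then $\psi_M$ is satisfied in a product frame over the given logics.
\end{lem}
\begin{proof}
Let $\lambda_0,\dots,\lambda_N$ be an accepting run of the automaton on the word that encodes the computation. All frames below are transitive, with loops added in the reflexive dimensions. The second and third frames are the chain $0<\dots<N$. At every point of the first frame, make $\s{pos}$ and $\lambda_r$ true at $(r,r)$, and $\s{mid}$ true at $(r+1,r)$. We identify position $r$ with $(r,r)$. Its only $S$-successor is position $r+1$, if this exists.

The first frame is a tree. For each pair $\pi<\pi'$ of consecutive separators and each race $\kappa=(X,Y)$, define $P$ and $W$ as in Claim~\ref{clRace}, and let $D=d_X(P)=d_Y(W)$. Attach to the root a branch with nodes $(\pi,\kappa,0),\dots,(\pi,\kappa,D)$. At $(\pi,\kappa,r)$, interpret $\s{even}$ and the variables of $\kappa$ as follows:
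\begin{itemize}
\item $\s{ptr}$ holds at position $P+r$, and $\s{wave}$ at positions $W,\dots,W+r$;
\item $\s{even}$ holds everywhere if $r$ is even, and $\s{hit}$ holds everywhere if $r=D$;
\item if $r=0$, then $\s{launch}$ holds at $\pi$, and $\s{seek}$ at $\pi+1,\dots,\pi'$.
\end{itemize}
Nothing else is true, and the remaining dimensions are single points.

Formulas (B1) and (B2) hold over the root, and (B3)--(B5) hold everywhere, by construction. The formula $\s{ptr}\wedge\overline X$ is true only when $r<D$, and $\s{wave}\wedge Y$ only when $r=D$. This gives (B7) and the first half of (B6). For the second half, any successor of $(\pi,\kappa,r)$ with the opposite parity is $(\pi,\kappa,r')$ for some $r'>r$, and there the wave covers $W,\dots,W+r+1$. So $\psi_M$ holds at position $0$ over the root.
\end{proof}

\begin{thm}\label{thmComm}
Let $\s L_1,\dots,\s L_n$ be standard, and suppose that $\s L_i,\s L_j,\s L_k\in\{\s{K4},\s{S4},\s{GL},\s{Grz}\}$ for some $i<j<k$. Then $\EC$ is undecidable. If $\s L_j=\s{GL}$, it is also Kripke incomplete.
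\end{thm}
\begin{proof}
The commutator with $\s{K4}$ in places $i,j,k$ and $\s K$ elsewhere is Kripke complete and contained in $\EC$. By Lemma~\ref{lemRace}, it contains $\neg\psi_M$ whenever $M$ rejects. By Lemma~\ref{lemRaceModel}, $\neg\psi_M\notin\EC$ whenever $M$ accepts. Undecidability follows from recursive inseparability.

If $\s L_j=\s{GL}$, the two lemmas show that $\neg\psi_M$ is valid in all Kripke frames for $\EC$ iff $M$ does not accept. The logic of these frames is therefore not recursively enumerable, whereas $\EC$ is.
\end{proof}

\section{Witnesses and unravellings}\label{secWit}

We turn to upper bounds. From now on $\varphi$ is a formula and $\Sigma$ is its set of subformulas. We begin with a case in which finite models suffice.

\begin{prop}\label{propFMP}
If $\s L_1,\dots,\s L_n$ are standard and Noetherian, then every satisfiable formula is satisfied in a finite expanding frame over them. Hence $\EP$ is $\Pi^0_1$.
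\end{prop}
\begin{proof}
Let $\varphi$ hold at $x$. For points $u\neq v$ whose first difference is in coordinate $i$, put $u<v$ if $u_i\,R^{u|i-1}\,v_i$. This is a strict partial order. It has no infinite ascending chains, since the coordinates of such a chain would stabilise one after another.

Start with the closed set $X=\{x\}$ and process its points one at a time. To process $u$, add a witness for each $\Diamond_i\psi\in\Sigma$ true at $u$, and pass to the least closed superset. This set is finite, because closing introduces no new coordinate values.

We claim that every new point $v$ satisfies $u<v$. This is clear for the witnesses. Otherwise $v$ is added because $v'\prec_iv$ and $v|i=v''|i$ for some points $v',v''$ already present, and we argue by induction. If $v'$ is new, then $u<v'<v$. If $v'$ is old, then $v|i$ is not an initial segment of an old point, as the old set was closed. So $v''$ is new, and it differs from $u$ within the first $i$ coordinates. Hence $u<v''$ implies $u<v$.

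Thus each point gives rise to finitely many new points, all of them larger. By K\"onig's lemma the process stops, and Lemma~\ref{lemClosed} applies to the resulting set.
\end{proof}

A \emph{cell} is a prefix $c$ of length $n-1$, and $F^c$ is its \emph{column}. When $c$ is fixed, we identify $u\in D^c$ with the point $(c,u)$ and write $R$ for $R^c$. A set $U\subseteq D^c$ is \emph{witnessed} if every $\Diamond_n\psi\in\Sigma$ true at a member of $U$ has a witness in $U$. Unions of witnessed sets are witnessed.

A column \emph{has maximal witnesses} if it is transitive and antisymmetric, and every $\Diamond_n\psi\in\Sigma$ true at one of its points has a witness $v$ such that no successor of $v$, other than $v$ itself, satisfies $\psi$. Every transitive Noetherian column has maximal witnesses.

\begin{lem}\label{lemFinWit}
In a column with maximal witnesses, every point belongs to a finite witnessed set.
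\end{lem}
\begin{proof}
Grow a finitely branching tree from the point. For each node and each $\Diamond_n\psi\in\Sigma$ true there, choose a maximal witness, and attach it as a child unless it is the node itself. The points along a branch are distinct, so by maximality no $\psi$ is used twice on a branch. Hence the tree is finite.
\end{proof}

For arbitrary transitive columns we need a substitute for this lemma. Throughout, $H$ ranges over the infinite subsets of $\N$.

\begin{lem}\label{lemIndWit}
There is a number $N$, depending only on $\Sigma$, with the following property. For every point $u$ of a transitive column $F^c$, there are $N$ partial functions from $\N^{|\Sigma|}$ to $D^c$ such that, for every $H$, the set $U_H(c,u)$ of their values on $H^{|\Sigma|}$ is witnessed and contains $u$.
\end{lem}
\begin{proof}
Let $\Delta(v)=\{\psi:\Diamond_n\psi\in\Sigma\text{ and }v\Vdash\Diamond_n\psi\}$. By transitivity, $vRw$ implies $\Delta(w)\subseteq\Delta(v)$. We show by induction on $m$ that, when $|\Delta(u)|\leq m$, a bounded number $N_m$ of functions of $m$ arguments suffices. For $m=0$, take the constant $u$.

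For the inductive step, let $C$ be the set of those $v$ with $\Delta(v)=\Delta(u)$ such that $v=u$ or $uRv$. For $v\in C$, let $\Delta'(v)$ be the set of $\psi\in\Delta(u)$ that hold at some successor of $v$ in $C$. Choose $v_*\in C$ such that $\Delta'=\Delta'(v_*)$ is minimal under inclusion. Then $\Delta'(v)=\Delta'$ for every successor $v\in C$ of $v_*$. Cycling through $\Delta'$, we can therefore choose successors $v_{j,\psi}\in C$ of $v_*$, for $j\in\N$ and $\psi\in\Delta'$, such that $v_{j,\psi}\Vdash\psi$ and $v_{j,\psi}\,R\,v_{j',\psi'}$ whenever $j<j'$.

Let $v$ be $v_*$ or one of the $v_{j,\psi}$, and let $\chi\in\Delta(u)\setminus\Delta'$. Choose a successor $w(v,\chi)$ of $v$ satisfying $\chi$. It lies outside $C$, so $|\Delta(w(v,\chi))|<m$ and the induction hypothesis applies to it.

Let $U_H(c,u)$ consist of $u$, $v_*$, the points $v_{j,\psi}$ with $j\in H$, and the sets $U_H(c,w(v,\chi))$, where $v$ is $v_*$ or one of these points. Using the first argument for $j$, this requires at most $2+m+m(m+1)N_{m-1}$ functions. The set is witnessed. Indeed, at $v_*$ and at $v_{j,\psi}$, a formula $\psi'\in\Delta'$ has the witness $v_{j',\psi'}$ for any sufficiently large $j'\in H$, and the other formulas have the witnesses $w(v,\chi)$. The witnesses for $v_*$ also serve for $u$.
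\end{proof}

Next we replace the first $n-1$ dimensions by trees. Say that an expanding model is \emph{tree-like} if, for each $i<n$, its frames in dimension $i$ consist of finite sequences, and their relation is one-step extension, closed under reflexivity if $\s L_i$ is reflexive and under transitivity if $\s L_i$ is transitive. We also require a point $r$, the \emph{root}, such that $r_i$ is an initial segment of every element in dimension $i<n$, and $r_n$ belongs to every column.

\begin{lem}\label{lemUnravel}
Let $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T,\s{K4},\s{S4}\}$. If $\varphi$ holds at a point $x$ of an expanding model, then it holds at the root of a tree-like one. Each column of the new model is a column of the old one, with the same formulas true at its points.
\end{lem}
\begin{proof}
We define the new prefixes $s=(p_1,\dots,p_k)$, for $k<n$, by recursion on $k$. Their entries are paths. The tuple $\overline s$ of their endpoints will be an old prefix, reached from $x|k$ by following $p_1$, then $p_2$, and so on. By (ii), this gives $x_{k+1}\in D^{\overline s}$. If $k+1<n$, the frame over $s$ consists of the finite paths in $F^{\overline s}$ that start at $x_{k+1}$, with the relation prescribed above. If $k+1=n$, it is $F^{\overline s}$.

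Extending the $i$-th path of $s$ moves $\overline s$ along $\prec_i$. The old frames over the initial segments of $\overline s$ can then only grow, so paths remain paths and (ii) holds. The map $(c,u)\mapsto(\overline c,u)$ is a bounded morphism for each $\prec_i$, and it sends the root to $x$. Pull the valuation back along it.
\end{proof}

We can regard an expanding model as a first-order structure. It has predicates for the prefixes of each length, for the relations $R^s$ (with $s$ among the arguments), and for the variables of $\varphi$. Let $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T,\s{K4},\s{S4}\}$ and let $\s L_n$ be standard. Let $\sigma_\varphi$ say that the structure is an expanding model over these logics in which $\varphi$ holds at some point. If $\s L_n$ is Noetherian, we replace the requirement that columns be Noetherian by the requirement that they have maximal witnesses. Then $\sigma_\varphi$ is a first-order sentence, computable from $\varphi$.

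\begin{prop}\label{propRE}
The formula $\varphi$ is satisfiable over these logics iff $\sigma_\varphi$ has a model. Hence $\EP$ is recursively enumerable.
\end{prop}
\begin{proof}
Only the implication from right to left, with $\s L_n$ Noetherian, needs proof. Take a model of $\sigma_\varphi$. By Lemma~\ref{lemUnravel}, we may assume that it is tree-like and that $\varphi$ holds at the root $r$. Each cell $c$ has finitely many predecessors $c'\neq c$ under $\prec_1,\dots,\prec_{n-1}$, and they all have smaller total length. Using Lemma~\ref{lemFinWit} and recursion on total length, choose finite witnessed sets $E(c)\subseteq D^c$ that contain $r_n$ and include $E(c')$ for all such $c'$.

The set $\{(c,u):u\in E(c)\}$ is closed and contains witnesses for all $\Diamond_i\psi\in\Sigma$. As in Lemma~\ref{lemClosed}, the restriction to it satisfies $\varphi$. Its columns are finite, transitive and antisymmetric, so they are Noetherian.
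\end{proof}

\section{Model extraction}\label{secExtract}

It remains to treat the case $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T\}$.

\begin{remark}
Finite expanding frames do not suffice here. If $\s L_n=\s{K4}$, the formula $\boxdot_n(\Diamond_n\top\wedge\Diamond_1(p\wedge\Box_n\neg p))$ is satisfiable, but it forces an infinite chain of irreflexive points in a column.
\end{remark}

We use instead models that are first-order interpretable in $(\N,<)$. The domain of such a model is a definable quotient of a finite disjoint union of definable subsets of powers of $\N$, and its predicates are definable. Every finite structure is of this kind.

\begin{lem}\label{lemExtract}
Let $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T\}$, and let $\s L_n$ be a transitive standard logic. If $\varphi$ is satisfiable, then it is satisfied in an expanding model over these logics that is interpretable in $(\N,<)$.
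\end{lem}
\begin{proof}
Let $\varphi$ hold at the root $r$ of a tree-like model, and let $d$ be the modal depth of $\varphi$. The \emph{level} of a point $x$ is the tuple $\ell(x)\in\N^{n-1}$ whose $i$-th entry is the distance from $r_i$ to $x_i$. We write $|\ell|$ for the sum of the entries of $\ell$. For tuples of sequences, $s\sqsubseteq s'$ means that each entry of $s$ is an initial segment of the corresponding entry of $s'$.

Let $G$ be a set of non-empty prefixes containing $r|1,\dots,r|n$. Let $[G]$ be the set of points $x$ such that, for each $k\leq n$,
\[
(s,x_k)\in G\quad\text{for some $s$ of length $k-1$ with }s\sqsubseteq x|k-1.
\]
Then $r\in[G]$, and $[G]$ is closed. Indeed, suppose that $x\in[G]$, $x\prec_ix'$ and $x'|i=x''|i$ with $x''\in[G]$. The members of $G$ that serve $x''$ for $k\leq i$, and those that serve $x$ for $k>i$, also serve $x'$. In the same way, if $x\in[G]$, $x\prec_ix'$ and $x'|i\in G$, then $x'\in[G]$. Also, if $(c,u)\in[G]$ and $(c,v)\in G$, then $(c,v)\in[G]$.

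For every point $(c,u)$, fix sets $U_H(c,u)$ as in Lemma~\ref{lemIndWit}. If $\s L_n$ is Noetherian, use instead a single finite set given by Lemma~\ref{lemFinWit}. For every point and every $\Diamond_i\psi\in\Sigma$ true there with $i<n$, fix a witness. None of these choices depends on $H$.

Given $H$, we construct a set $G_H$. Start with $G=\{r|1,\dots,r|n\}$, and go through the finitely many levels $\ell$ with $|\ell|\leq d$ in lexicographic order. At stage $\ell$, perform the following two steps in turn.
\begin{enumerate}[label=(\alph*)]
\item For each $(c,u)\in[G]$ of level $\ell$, add to $G$ all $(c,v)$ with $v\in U_H(c,u)$.
\item For each $x\in[G]$ of level $\ell$ and each $\Diamond_i\psi\in\Sigma$ true at $x$ with $i<n$, let $x'$ be the fixed witness. If $x'\neq x$, add $x'|i$ to $G$.
\end{enumerate}
Let $G_H$ be the final value of $G$, and let $\mathfrak M_H$ be the restriction of the model to $[G_H]$. By Lemma~\ref{lemClosed}, this is an expanding model over $\s L_1,\dots,\s L_n$.

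\begin{claim}\label{clTruth}
For every $H$, we have $\mathfrak M_H,r\Vdash\varphi$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clTruth}]
Consider a point $x$ that enters $[G]$ at stage $\ell$. If it enters in step (a), it uses a new prefix $(c,v)$, with $c\sqsubseteq x|n-1$ and $x_n=v$. Then either $x=(c,v)$, or $\ell(x)$ is lexicographically greater than $\ell$. If it enters in step (b), it uses a new prefix $x'|i$. Then the first $i-1$ entries of $\ell(x)$ are at least those of $\ell$, and its $i$-th entry is $\ell_i+1$. Again $\ell(x)$ is lexicographically greater than $\ell$.

So no point of level $\ell$ is added after step (a) of stage $\ell$. At that moment, the selected part of each column of level $\ell$ is a union of witnessed sets. Step (b) then supplies the witnesses in the other dimensions. Hence every $\Diamond_i\psi\in\Sigma$ true at a point $x\in[G_H]$ with $|\ell(x)|\leq d$ has a witness in $[G_H]$.

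Since $\s L_1,\dots,\s L_{n-1}$ are not transitive, a step along any $\prec_i$ increases $|\ell(x)|$ by at most one. By induction, each $\psi\in\Sigma$ of modal depth $k$ keeps its truth value at all $x\in[G_H]$ with $|\ell(x)|+k\leq d$. This applies in particular to $\varphi$ at $r$.
\end{proof}

If $\s L_n$ is Noetherian, then $G$ stays finite throughout, so $\mathfrak M_H$ is finite and we are done. Assume from now on that it is not. Call a family of sets $(Y_H)_H$ \emph{finitely indexed} if there are finitely many partial functions on powers of $\N$ such that each $Y_H$ is the set of their values at arguments from $H$.

\begin{claim}\label{clIndexed}
The family $(G_H)_H$ is finitely indexed.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clIndexed}]
The initial value of $G$ is given by $n$ constants. Suppose that the current value is given by a finite set $\Gamma$ of functions. For each $(g_1,\dots,g_n)\in\Gamma^n$, define a function of $n$ argument tuples $\bar\imath_1,\dots,\bar\imath_n$ as follows. Its value is $x$ if $x$ is a point of level $\ell$ and, for every $k$, the prefix $g_k(\bar\imath_k)$ has length $k$ and is of the form $(s,x_k)$ with $s\sqsubseteq x|k-1$. There is at most one such $x$. These functions index the points of level $\ell$ in $[G]$.

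Step (a) composes them with the $N$ functions of Lemma~\ref{lemIndWit}, adding $|\Sigma|$ arguments. Step (b) composes them with the fixed choices of witnesses. Both steps therefore preserve the property, and there are finitely many stages.
\end{proof}

A \emph{name} consists of one of the functions given by Claim~\ref{clIndexed}, a tuple of arguments, and an index $k\leq n$. It denotes the $k$-th entry of the value of the function, if this exists. Consider the following finitely many relations on names: denoting something, denoting the same element, and denoting elements that satisfy $\sqsubseteq$ or one of the predicates of the tree-like model.

By Ramsey's theorem, there is an infinite $H$ on which all these relations are homogeneous. That is, for names with arguments from $H$, their truth depends only on the functions, the indices, and the pattern of order and equality among the arguments. Identifying $(H,<)$ with $(\N,<)$, the relations become definable in $(\N,<)$. Membership of $G_H$, membership of $[G_H]$, and all the predicates of $\mathfrak M_H$ are first-order definable from them. So $\mathfrak M_H$ is interpretable in $(\N,<)$, and it satisfies $\varphi$ by Claim~\ref{clTruth}.
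\end{proof}

\begin{thm}\label{thmDec}
If $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T\}$ and $\s L_n$ is standard, then $\EP$ is decidable.
\end{thm}
\begin{proof}
Suppose first that $\s L_n$ is transitive. Given $\varphi$, search in parallel for a first-order refutation of $\sigma_\varphi$ and for an interpretation in $(\N,<)$ of a model of $\sigma_\varphi$. Each candidate interpretation can be checked, because the theory of $(\N,<)$ is decidable. By Proposition~\ref{propRE} and Lemma~\ref{lemExtract}, the first search succeeds iff $\varphi$ is unsatisfiable, and the second iff it is satisfiable.

If $\s L_n\in\{\s K,\s T\}$, append $\s L_{n+1}=\s{K4}$. This does not affect the satisfiability of formulas without $\Diamond_{n+1}$. In one direction, add one-point columns. In the other, suppose that $\varphi$ holds at $(x,u)$. Give each prefix $s$ of length $n$ with $u\in D^s$ the valuation of $(s,u)$. These prefixes are closed under $\prec_1,\dots,\prec_n$, so $\varphi$ holds at $x$.
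\end{proof}

We can now state the classification.

\begin{thm}\label{thmMain}
Let $n\geq3$, let $\s L_1,\dots,\s L_n$ be standard logics, and let $\Lambda=\EP$.
\begin{enumerate}
\item $\Lambda$ is decidable if and only if $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T\}$.
\item If $\s L_1,\dots,\s L_{n-1}\in\{\s K,\s T,\s{K4},\s{S4}\}$ and one of them is transitive, then $\Lambda$ is $\Sigma^0_1$-complete.
\item If one of $\s L_1,\dots,\s L_{n-1}$ is Noetherian, then $\Lambda$ is not recursively enumerable. If all of $\s L_1,\dots,\s L_n$ are Noetherian, then $\Lambda$ is $\Pi^0_1$-complete.
\item If $\s L_1,\dots,\s L_n$ are branching, then $\Lambda$ cannot be axiomatised with finitely many variables.
\end{enumerate}
\end{thm}
\begin{proof}
All the lower bounds in the first three items are given by Theorem~\ref{thmUndec}. The upper bounds are Theorem~\ref{thmDec}, Proposition~\ref{propRE} and Proposition~\ref{propFMP}, respectively. The last item is Theorem~\ref{thmVars}.
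\end{proof}

\section{Concluding remarks}\label{secConc}

Beyond two dimensions, expanding domains yield decidability for the standard logics exactly when transitivity is confined to the last dimension. For the branching logics, the first $n-1$ components also determine whether the product is recursively enumerable, and the analogue of the completeness question studied in~\cite{GKWZ06,CFJS} always has a negative answer.

Our picture of the commutators is less complete. The reduction in Section~\ref{secKripke} uses three transitive relations, two for the path and one for time, whereas a single transitive component can make the product undecidable. The two dividing lines may well be different.

\begin{question}
Is every expanding commutator of branching logics with at most two transitive components decidable?
\end{question}

The frames of Section~\ref{secVars} are built from forks. They say nothing about linear components or $\s{S5}$, and for these we only have the cases covered by Theorem~\ref{thmMain}(3).

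\begin{question}
Is any expanding product of three or more standard logics finitely axiomatisable?
\end{question}

Finally, we have not determined the exact complexity of the decidable products, nor that of the undecidable ones which mix Noetherian and non-Noetherian components.

\begin{question}
What is the complexity of $(\s K\times\s K\times\s{K4})^{\s e}$? Are $(\s{K4}\times\s{GL}\times\s K)^{\s e}$ and $(\s{GL}\times\s K\times\s{K4})^{\s e}$ arithmetical?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Abadi, A.~Rabinovich and M.~Sagiv. Decidable fragments of many-sorted logic. \emph{Journal of Symbolic Computation} 45, 2010.

\bibitem{BRV} P.~Blackburn, M.~de Rijke and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{CFJS} S.~Chopoghloo, D.~Fern\'andez-Duque, J.~J.~Joosten and S.~Santiago-Fern\'andez. Completeness and incompleteness for expanding G\"odel-L\"ob logics. arXiv:2606.20229, 2026.

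\bibitem{ES} N.~Elad and S.~Shoham. Decidability results for fragments of first-order logic via a symbolic model property. arXiv:2605.05840, 2026.

\bibitem{FD} D.~Fern\'andez-Duque. Fine selection for intuitionistic modal logic: $\s{IK4}$ and $\s{IGL}$. arXiv:2609.27078, 2026.

\bibitem{Fine} K.~Fine. Logics containing K4, part II. \emph{Journal of Symbolic Logic} 50, 1985.

\bibitem{mdml} D.~Gabbay, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. \emph{Many-Dimensional Modal Logics: Theory and Applications}. Elsevier, 2003.

\bibitem{GKWZ05} D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. Products of `transitive' modal logics. \emph{Journal of Symbolic Logic} 70:993--1021, 2005.

\bibitem{GKWZ06} D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. Non-primitive recursive decidability of products of modal logics with expanding domains. \emph{Annals of Pure and Applied Logic} 142:245--268, 2006.

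\bibitem{HKK} C.~Hampson, S.~Kikot and A.~Kurucz. The decision problem of modal product logics with a diagonal, and faulty counter machines. \emph{Studia Logica} 104, 2016. arXiv:1509.02060.

\bibitem{HHK} R.~Hirsch, I.~Hodkinson and A.~Kurucz. On modal logics between $\s K\times\s K\times\s K$ and $\s{S5}\times\s{S5}\times\s{S5}$. \emph{Journal of Symbolic Logic} 67, 2002.

\bibitem{KKZ} R.~Kontchakov, A.~Kurucz and M.~Zakharyaschev. Undecidability of first-order intuitionistic and modal logics with two variables. \emph{Bulletin of Symbolic Logic} 11, 2005.

\bibitem{Kurucz} A.~Kurucz. On axiomatising products of Kripke frames, part II. In \emph{Advances in Modal Logic} 7, 2008.

\bibitem{KZ} A.~Kurucz and M.~Zakharyaschev. A note on relativised products of modal logics. In \emph{Advances in Modal Logic} 4, pages 221--242, 2003.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

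\bibitem{Ramsey} F.~P.~Ramsey. On a problem of formal logic. \emph{Proceedings of the London Mathematical Society} 30, 1930.

\end{thebibliography}

\end{document}
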